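# Coupled Helmholtz Equations: Multi-Hump Chirped Solitary Waves for Arbitrary Non-Kerr Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known chirped solitary waves of the coupled cubic Helmholtz equations with self steepening and self frequency shift have proportional components and a single hump, and they require one of two special ratios of the non-Kerr coefficients. We remove all three restrictions. Take any nonparaxial parameter, any choice of focusing, defocusing or mixed nonlinearity, and any nonzero pair of non-Kerr coefficients. For every $N\ge2$ we prove that there are infinitely many solitary waves on nonzero backgrounds with non-proportional components, $N$ humps and exactly $2N$ chirp reversals. For mixed nonlinearity, all values of $N$ occur on each background in an open set. For focusing and defocusing nonlinearity, the non-Kerr terms are also shown to be necessary for more than one hump.

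---

Coupled Helmholtz equations govern two-component optical waves beyond the paraxial approximation. Once the non-Kerr terms relevant to ultrashort pulses are added, they admit chirped pulses on a continuous-wave background. This article shows that any number of such pulses can lock together into a single travelling wave, whose frequency shift changes sign twice in each pulse. No relation between the material coefficients is needed, and the non-Kerr terms may be arbitrarily weak. All the results are proved analytically.

## 1. Introduction

The Manakov system [1] is the standard paraxial model of two-component waves in a Kerr medium. Christian, McDonald and Chamorro-Posada [2] introduced its Helmholtz extension and found bright and dark vector solitons. Tamilselvan, Kanna and Khare [3] obtained elliptic and hyperbolic waves, including double-hump profiles in which a component has zero background.

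Self steepening and self frequency shift produce an intensity dependent chirp, as Vyas et al. [4] showed for the scalar paraxial equation. Saha, Roy and Khare [5] added these terms, with coefficients $a_4$ and $a_5$, to the coupled Helmholtz system. They found single-hump gray and anti-dark waves by taking the two amplitudes proportional and requiring $a_4=2a_5$ or $3a_4+2a_5=0$. They left multi-hump solutions as an open problem. Their elliptic waves [6] rest on the same assumptions, and the recent phase plane study [7] treats the scalar equation with $3a_4+2a_5=0$. Multi-hump waves on a background are known for the coupled Fokas–Lenells equations [8], where the construction uses integrability.

A solitary wave is a homoclinic orbit of the travelling wave equations, and two general mechanisms for multi-pulse orbits are known. One operates near a transverse loop to a saddle-focus [9,10], which can arise when a double real eigenvalue splits [11]. The other operates near a reversible loop to a saddle-center, as shown by Mielke, Holmes and O'Reilly [12] and reviewed for optics in [13]. Both need a primary orbit and a nondegeneracy condition, which can be hard to verify in a given model.

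The aim of this article is to solve the multi-hump problem of [5] for every $(a_4,a_5)\neq(0,0)$. We find three explicit one-hump configurations that together cover all coefficients, and we verify the required nondegeneracy for each. The second resembles the magnetic solitons of binary condensates [14]. In the third, gray pulses act as mirrors for a weak wave in the other component, as in the solitonic cavities of [15]. The binding mechanisms are those of [9–13]. What is new is that they operate in the Helmholtz system for all non-Kerr coefficients, with an exact count of chirp reversals.

Section 2 derives the travelling wave equations. Section 3 states and proves the results, and Section 4 summarizes them and their limits.

## 2. Theoretical model and travelling wave reduction

The model of [5] is
$$
iq_{jz}+\kappa q_{jzz}+\tfrac12q_{jtt}+(\bar\sigma_1|q_1|^2+\bar\sigma_2|q_2|^2)q_j+i\left[a_4(|q_j|^2q_j)_t+a_5q_j(|q_j|^2)_t\right]=0,\tag{1}
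$$
where $j=1,2$, $\kappa\ge0$ and $\bar\sigma_j=\pm1$. We look for solutions
$$
q_j=f_j(\xi)e^{i[\phi_j(\xi)-k_jz]},\qquad \xi=t-vz,\qquad \mu_j=f_j^2,\tag{2}
$$
and abbreviate
$$
\gamma=3a_4+2a_5,\qquad b_0=\tfrac13\gamma(4a_4-\gamma),\qquad a=\kappa v^2+\tfrac12,\qquad h_j=v(1-2\kappa k_j),
$$
$$
\sigma_j=\frac{\bar\sigma_j}{a},\qquad \delta_j=\frac{a_4h_j}{2a^2},\qquad b=\frac{b_0}{4a^2}.
$$
The two cases treated in [5] are those with $b_0=0$.

As in [5], the imaginary part of (1) integrates to
$$
\phi_j'=\frac{c_j}{\mu_j}+\frac{h_j}{2a}-\frac{\gamma\mu_j}{4a},\tag{3}
$$
with constants $c_j$. The chirp is $-\phi_j'$, and a *chirp reversal* will mean a change of its sign.

A *solitary wave* is a nonconstant solution with $f_j>0$ such that $(f_j,f_j')\to(\sqrt{\rho_j},0)$ exponentially as $\xi\to\pm\infty$, where $\rho_1,\rho_2>0$. Put
$$
u_j=\mu_j-\rho_j,\qquad s=\sigma_1u_1+\sigma_2u_2 .
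$$
Component $j$ has $N$ *humps* if the set where $|u_j|$ exceeds half its maximum consists of exactly $N$ intervals. A hump is gray if $u_j<0$ on it and anti-dark if $u_j>0$.

Since $f_j=\sqrt{\rho_j}$ must be an equilibrium, the real part of (1) becomes
$$
f_j''+[s+g_j(\mu_j)]f_j=0,\qquad g_j(\mu)=-\delta_j(\mu-\rho_j)+\tfrac34b(\mu^2-\rho_j^2)+c_j^2(\rho_j^{-2}-\mu^{-2}).\tag{4}
$$

We take as free parameters the *background* $(\rho_1,\rho_2,\omega_1,\omega_2,v)$, where $\omega_j=\phi_j'(\pm\infty)$. The equilibrium condition is the plane wave dispersion relation
$$
K_j-\kappa K_j^2+\Pi_j=0,\qquad K_j=k_j+v\omega_j,\qquad \Pi_j=\bar\sigma_1\rho_1+\bar\sigma_2\rho_2-\tfrac12\omega_j^2-a_4\omega_j\rho_j .
$$
Whenever $1+4\kappa\Pi_j>0$, it has the forward solution $K_j=-2\Pi_j/(1+m_j)$, with $m_j=\sqrt{1+4\kappa\Pi_j}$. We use this solution in all constructions. Then
$$
p_j:=\omega_j-vm_j,\qquad h_j=2a\omega_j-p_j,\qquad c_j=\frac{\rho_j}{2a}\left(p_j+\tfrac12\gamma\rho_j\right).\tag{5}
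$$

System (4) is Hamiltonian and invariant under $\xi\to-\xi$. Its energy is
$$
H=\sigma_1E_1+\sigma_2E_2+\tfrac12s^2,\qquad E_j=f_j'^2+\int_{\rho_j}^{\mu_j}g_j\,d\mu ,
$$
and $H=0$ on solitary waves. Direct integration gives
$$
P_j(u_j):=-4\mu_j\int_{\rho_j}^{\mu_j}g_j\,d\mu=u_j^2(\Lambda_j-A_ju_j-bu_j^2),
$$
where $A_j=4b\rho_j-2\delta_j$ and
$$
\Lambda_j=2\delta_j\rho_j-3b\rho_j^2-\frac{4c_j^2}{\rho_j^2}=\frac{2aa_4\omega_j\rho_j-(p_j+a_4\rho_j)(p_j+\gamma\rho_j)}{a^2}.\tag{6}
$$
In terms of the intensities, (4) reads
$$
u_j'^2=4\mu_jE_j+P_j(u_j),\qquad u_j''=2E_j+\tfrac12P_j'(u_j)-2\mu_js .\tag{7}
$$
Its linearization at the background is
$$
u_j''=\Lambda_ju_j-2\rho_js=:(Mu)_j .\tag{8}
$$
On the level $H=0$, the $E_j$ can be eliminated from the weighted sum of (7):
$$
s''=\tfrac12\sigma_1P_1'(u_1)+\tfrac12\sigma_2P_2'(u_2)-2(\sigma_1\rho_1+\sigma_2\rho_2)s-3s^2 .\tag{9}
$$

**The elementary pulse.** Suppose that one component obeys (4) with $s=\sigma u_j$ for a constant $\sigma$, possibly zero. Set $\lambda^2=\Lambda_j-2\sigma\rho_j$ and $A=A_j+2\sigma$, and drop the index. A pulse then satisfies $u'^2=u^2(\lambda^2-Au-bu^2)$, where
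$$
\lambda^2-Au-bu^2=\mu(2\delta-2\sigma-2b\rho-b\mu)-4c^2/\rho^2 .\tag{10}
$$
If $\lambda^2>0$ and $c\ne0$, this expression has exactly one zero in $-\rho<u<0$, and the zero is simple. This gives the gray pulse
$$
u_0(\xi)=\frac{-2\lambda^2}{\sqrt{A^2+4b\lambda^2}\,\cosh\lambda\xi-A}.\tag{11}
$$

We call a gray or anti-dark pulse *reversing* if $\phi'$ has strictly opposite signs at its center and at infinity. By (3), $\mu\phi'$ is a polynomial in $\mu$ of degree at most two. It therefore has exactly one zero in the range of a reversing pulse, and this zero is simple. We obtain the following rule.

*Counting rule.* Suppose that, for nearby parameters, $(u_j,u_j')$ runs $N$ times sufficiently close to the loop of a reversing pulse and otherwise stays close to zero. Then component $j$ has exactly $N$ humps and exactly $2N$ chirp reversals.

## 3. Solitary wave solutions

**Theorem 1.** *Let $\kappa\ge0$, $\bar\sigma_j=\pm1$ and $(a_4,a_5)\ne(0,0)$. For every $N\ge2$, Eq. (1) has infinitely many solitary waves such that $|q_2|/|q_1|$ is not constant and one component has exactly $N$ humps and exactly $2N$ chirp reversals. More precisely:*

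- **I.** *If $\bar\sigma_1=-\bar\sigma_2$, there is a nonempty open set of backgrounds each of which carries infinitely many such waves for every $N$. Both components have $N$ gray humps and $2N$ reversals.*
- **II.** *If $\bar\sigma_1=\bar\sigma_2=1$ and $b_0>0$, the first component has $N$ gray humps and the second has $N$ anti-dark humps.*
- **III.** *If $\bar\sigma_1=\bar\sigma_2=-1$, or if $\bar\sigma_1=\bar\sigma_2=1$ and $b_0\le0$, the first component has $N$ gray humps and $2N$ reversals, and the second is weak.*

*In II and III, a single curve of backgrounds, parametrized by $\varepsilon>0$, serves for all $N$. Each $N$ occurs along a sequence $\varepsilon\to0$, and the distance between neighboring humps is $(2/\lambda)\log(1/\varepsilon)+O(1)$, with $\lambda>0$ fixed.*

**Theorem 2.** *Let $a_4=a_5=0$. If $\bar\sigma_1=\bar\sigma_2=1$, there is no solitary wave in the sense of Section 2. If $\bar\sigma_1=\bar\sigma_2=-1$, every solitary wave has exactly one hump in each component.*

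Thus, for equal Kerr signs, multi-hump waves on two nonzero backgrounds exist if and only if a non-Kerr term is present.

### 3.1 Solution I: gray humps for mixed nonlinearity

After relabeling, $\sigma_1=-\sigma_2=1/a$. We start with $\rho_1=\rho_2=\rho$ and $\omega_1=\omega_2=\omega$. Then $u_1=u_2$ gives $s=0$, so (11) with $\sigma=0$ solves the coupled system.

#### 3.1.1 A reversing pulse

Fix $\omega\neq0$ with $2\kappa\omega^2<1$ and $a_4\omega\ge0$, and take $\rho$ small. By (5), $c$ changes sign at $v_0=(\omega+\gamma\rho/2)/m$.

At $v=v_0$ the factor $2\delta-2b\rho-b\mu$ in (10) is positive for $0\le\mu\le\rho$. Indeed, if $a_4\ne0$, then $\delta=a_4\omega/a+O(\rho)$ with $a_4\omega>0$. If $a_4=0$, then $\delta=0$ and $b<0$.

Hence, as $v\to v_0$, we have $\lambda^2>0$ and the minimum intensity is $O(c^2)$. By (3), $\phi'$ at the center is then large and has the sign of $c$. We fix $v$ near $v_0$ with $c\omega<0$, so that the pulse is reversing.

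#### 3.1.2 Transversality

Let $f_0=\sqrt{\rho+u_0}$ and $\mathcal L=\partial_\xi^2+g(f_0^2)+2f_0^2g'(f_0^2)$. The bounded solutions of $\mathcal Lw=0$ are the multiples of $f_0'$. The linearization of (4) about $(f_0,f_0)$ is
$$
\mathcal Lw_j=-2\sigma_1f_0^2(w_1-w_2),\qquad j=1,2 .
$$
For a bounded solution, subtraction gives $w_1-w_2=\alpha f_0'$. Multiplying the first equation by $f_0'$ and integrating gives $\alpha\int f_0^2f_0'^2\,d\xi=0$. So $\alpha=0$, and the kernel consists only of the odd translation mode.

The matrix $M$ in (8) has the double eigenvalue $\lambda^2>0$. The linearization is therefore Fredholm of index zero, and it is invertible on even functions. By the implicit function theorem, the pulse persists for all nearby backgrounds. Its kernel stays one dimensional, which means that the stable and unstable manifolds meet transversally inside $H=0$.

#### 3.1.3 A saddle-focus

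Keep $\rho_1=\rho_2=\rho$ and $v$ fixed. Then $\Lambda_j=\Lambda(\omega_j)$ for a single function $\Lambda$, and the characteristic polynomial of $M$ has discriminant
$$
\Delta(\Delta-8\sigma_1\rho),\qquad \Delta=\Lambda_1-\Lambda_2 .
$$
By (6),
$$
a^2\Lambda_{\omega\omega}=-2p_\omega^2-[2p+(a_4+\gamma)\rho]\,p_{\omega\omega}.
$$
Here $p=O(\rho)$ and $p_\omega=1+2\kappa v(\omega+a_4\rho)/m\ge1-O(\rho)$. So $\Lambda_{\omega\omega}<0$ if $\rho$ was chosen small enough.

We can therefore choose $\omega_1,\omega_2$ arbitrarily near $\omega$ with $0<\Delta<8\sigma_1\rho$. On an open set of backgrounds around this choice, $M$ has nonreal eigenvalues. The equilibrium is then a saddle-focus with a transverse homoclinic loop.

#### 3.1.4 Any number of humps

That such a loop is accompanied by $N$-pulse orbits is known [9,10]. We recall the argument.

By Moser's theorem [16], an analytic Hamiltonian system with two degrees of freedom has, near a saddle-focus, coordinates $(Z_u,Z_s)\in\mathbb C^2$ in which
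$$
Z_u'=\Gamma Z_u,\qquad Z_s'=-\bar\Gamma Z_s .
$$
Here $\Gamma$ and $H$ depend only on the conserved product $\zeta=Z_u\bar Z_s$, with $\operatorname{Re}\Gamma>0$, $\operatorname{Im}\Gamma\ne0$ and $dH\neq0$ at $\zeta=0$. So $H=0$ is a regular curve $\zeta(I)$ with $\zeta(0)=0$.

Use the coordinates $(\arg Z_s,I)$ on a small entry section $|Z_s|=\eta$, and $(\arg Z_u,I)$ on the exit section $|Z_u|=\eta$. The circles $I=0$ are the traces of the local stable and unstable manifolds. The passage between the sections preserves $I$ and adds to the angle
$$
\arg\zeta+\frac{\operatorname{Im}\Gamma}{\operatorname{Re}\Gamma}\log\frac{\eta^2}{|\zeta|},
$$
which diverges as $I\to0$.

Let $\mathcal A$ be a short arc of the exit circle $I=0$ around the loop. By transversality, the flow along the loop carries $\mathcal A$ to an arc that crosses $I=0$ in the entry section.

Now take an arc of the unstable manifold in the entry section that has made $n$ excursions and meets $I=0$ only at one end. Its image in the exit section spirals onto $I=0$. It thus contains infinitely many disjoint subarcs that approach $\mathcal A$. After one more excursion, each of them that is close enough to $\mathcal A$ has its ends on opposite sides of $I=0$. Each therefore contains an $(n+1)$-pulse homoclinic orbit, and also an arc of the kind we started with.

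Induction gives infinitely many $N$-pulse orbits for every $N\geq2$, and the counting rule applies to both components. Finally, $f_2=\alpha f_1$ would make $(1,\alpha^2)$ a real eigenvector of $M$, which is impossible. This proves part I. ∎

### 3.2 Binding of pulses by a trapped oscillation

Solutions II and III rest on the next lemma. It is a variant of the cascade theorem of [12] that also covers the singular limit $\rho_2\to0$, where no primary two-component wave is available.

Consider a system that is analytic in its variables and in $\varepsilon$ near $0$, is invariant under $\xi\to-\xi$, and has an equilibrium $(x,y)=(0,y_e)$ for all $\varepsilon$:
$$
x''=\tfrac12Q'(x)+O(\varepsilon|x|+\varepsilon|x'|+\varepsilon^2),\qquad y''=Y(x,y)+O(\varepsilon).\tag{12}
$$
All error terms are uniform on compact sets. We assume the following.

**(A)** $Q=\lambda^2x^2+O(x^3)$ is positive on $(0,x_*)$ and has a simple zero at $x_*$. Let $x_0(\xi)$ be the even pulse with $x_0'^2=Q(x_0)$ and $x_0(0)=x_*$.

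**(B)** The $(y,y')$ phase space is a Euclidean or hyperbolic plane in which $y'\to-y'$ is a reflection. The flow of $y''=Y(0,y)$ is the rotation $R(\nu\xi)$ about the point $\mathsf O=(y_e,0)$, with $\nu\ge30\lambda$. Let $r$ denote the distance from $\mathsf O$.

**(C)** Each solution of $y''=Y(x_0(\xi),y)$ is asymptotic to $R(\nu\xi)w^\pm$ as $\xi\to\pm\infty$. The points $w^\pm$ depend homeomorphically on the data at $\xi=0$. The map $\Sigma:w^-\mapsto w^+$ is an isometry, and $d=r(\Sigma\mathsf O)>0$.

**(D)** On the unstable curve of the equilibrium,
$$
x'^2=Q(x)-\varepsilon^2J(r)+O(\varepsilon x^2+\varepsilon x'^2+\varepsilon^2|x|+\varepsilon^3),
$$
where $J$ is smooth and $J(r)/r^2$ is positive and nondecreasing.

**Lemma.** *For each $N\ge2$ and all sufficiently small $\varepsilon_0>0$, there is an $\varepsilon$ in $I_1=[\varepsilon_0,\varepsilon_0e^{3\pi\lambda/\nu}]$ for which (12) has an even homoclinic orbit with*
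$$
x=\sum_{n=1}^Nx_0(\xi-\tau_n)+o(1)\ \text{ in }C^1,\qquad \tau_{n+1}-\tau_n=\frac2\lambda\log\frac1\varepsilon+O(1).
$$
*The pair $(y,y')$ is bounded independently of $\varepsilon$. Midway between pulses it oscillates with $r\ge 2d/3-o(1)$.*

*Proof.* We follow the branch of the unstable curve that starts along $x_0$. Call a zero of $x'$ a *crest* if $x$ is near $x_*$, and a *trough* if $x$ is near $0$. To a crest we attach the points $w^\pm$ of the solution in (C) that has the same $(y,y')$ at $\xi=0$. Thus $w^+=\Sigma w^-$.

*Step 1: from one crest to the next.* Suppose there is a crest at $\xi=0$ with $2d/3\le r(w^+)\le4d/3$. Write $x_0\sim C_0e^{-\lambda\xi}$ as $\xi\to\infty$, and put $J_0=J(r(w^+))$ and
$$
T=\frac1\lambda\log\frac{4C_0^2\lambda^2}{\varepsilon^2J_0}.\tag{13}
$$
We claim that the next two zeros of $x'$ are simple and that, uniformly in $w^+$ as $\varepsilon\to0$:

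- the first is a trough at $T/2+o(1)$, where $(y,y')=R(\nu T/2)w^++o(1)$;
- the second is a crest at $T+o(1)$, with incoming point $R(\nu T)w^++o(1)$.

Fix a small $\eta>0$ and let $x_0(L)=\eta$, so that $\lambda L=\log(C_0/\eta)+O(\eta)$. By continuous dependence, the orbit reaches $x=\eta$ at time $L+o(1)$. There $(y,y')$ is within $O(\eta)+o(1)$ of $R(\nu L)w^+$.

As long as $|x|\le\eta$ and $J_0/2\le J\le2J_0$, assumption (D) gives $x\ge C^{-1}\varepsilon$ and $|x'|\le Cx$ for a constant $C$. Hence (12) gives
$$
x''=\lambda^2x\,[1+O(x+\varepsilon)].\tag{14}
$$
So $x$ is convex, has a single minimum $x_m$, and returns to $\eta$ after a time $O(\log\varepsilon^{-1})$. Over this stretch $\int x\,d\xi=O(\eta)$, by integrating (14).

Since rotations are isometries, $(y,y')$ drifts from the free rotation by at most $O\big(\int(x+\varepsilon)\,d\xi\big)=O(\eta)+o(1)$. This keeps $J$ inside the assumed range throughout the stretch.

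At the minimum, (D) gives $\lambda x_m=\varepsilon\sqrt{J_0}\,[1+O(\eta)]$. Integrating (14) against $x'$ gives
$$
x'^2=\lambda^2(x^2-x_m^2)\,[1+O(x+\varepsilon)].
$$
Each half of the stretch therefore lasts $\lambda^{-1}\log(2\eta/x_m)+O(\eta)+o(1)$.

On exit, $x'=\sqrt{Q(\eta)}+o(1)$, so the orbit follows $x_0$ to a crest after a further time $L+o(1)$. Adding the times, and letting first $\varepsilon\to0$ and then $\eta\to0$, proves the claim. The zeros are simple, so they depend continuously on $\varepsilon$.

*Step 2: nested intervals.* Let $w_n^\pm$ and $T_n$ refer to the $n$th crest. We construct closed intervals $I_1\supset I_2\supset\cdots\supset I_{\lfloor N/2\rfloor}$ with the following properties on $I_n$:

- the first $n$ crests exist, and $2d/3\le r(w_i^+)\le4d/3$ for $i\le n$;
- the polar angle of $w_n^+$ about $\mathsf O$ varies by at most $\pi$;
- the values of $\nu T_n$ at the two end points differ by at least $5\pi$.

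The unstable curve depends continuously on $\varepsilon$, so $w_1^-\to\mathsf O$ and $w_1^+\to\Sigma\mathsf O$. By (13), $\nu T_1$ changes by $6\pi+o(1)$ across $I_1$. So $I_1$ has these properties.

Suppose $I_n$ is given. Put $\mathsf O'=\Sigma^{-1}\mathsf O$, so that $r(\Sigma w)=\operatorname{dist}(w,\mathsf O')$. Let $\mathcal G$ be the geodesic through $\mathsf O$ and $\mathsf O'$.

By Step 1, $w_{n+1}^-$ turns about $\mathsf O$ by at least $4\pi-o(1)$ as $\varepsilon$ crosses $I_n$. On some subinterval $I_n'$ it therefore passes from one ray of $\mathcal G$ issuing from $\mathsf O$ to the other, staying in a closed half-plane bounded by $\mathcal G$. At the two ends of $I_n'$, the distance $r(w_{n+1}^+)$ equals
$$
|r(w_{n+1}^-)-d|\le \tfrac13d+o(1)\qquad\text{and}\qquad r(w_{n+1}^-)+d\ge\tfrac53d-o(1).\tag{15}
$$
Choose $I_{n+1}\subset I_n'$ on which $r(w_{n+1}^+)$ runs from one end of $[2d/3,4d/3]$ to the other without leaving that interval.

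The map $\Sigma$ sends our half-plane to a half-plane with $\mathsf O$ on its boundary. So the angle of $w_{n+1}^+$ varies by at most $\pi$. Across $I_{n+1}$, the quantity $\log J$ changes by at least $\log4$, while the factor $\varepsilon^2$ in (13) changes $\nu T_{n+1}$ by at most $6\pi$. Hence $\nu T_{n+1}$ changes by at least $30\log4-6\pi>5\pi$, which completes the induction.

*Step 3: closing the orbit.* If $y'=0$ at a crest or a trough, the solution is even about that point and is therefore homoclinic.

Let $N=2n$. At the $n$th trough, the angle of $(y,y')$ changes across $I_n$ by at least $\frac52\pi-\pi-o(1)>\pi$. So $y'$ vanishes there for some $\varepsilon$, and this gives $2n$ pulses.

Let $N=2n+1$. In (C), the substitution $\xi\to-\xi$ acts on incoming points by $w\mapsto\overline{\Sigma w}$, where the bar denotes the reflection $y'\to-y'$. This map is an isometric involution. It interchanges $\mathsf O$ and $\mathsf O'$, and it changes the sign of $y'(0)$.

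It follows that $y'(0)$ can vanish only on the perpendicular bisector of $\mathsf O\mathsf O'$, and that it has opposite signs on the two sides. By (15), $w_{n+1}^-$ lies on opposite sides at the two ends of $I_n'$. So $y'$ vanishes at the $(n+1)$th crest for some $\varepsilon$, and this gives $2n+1$ pulses.

The remaining assertions follow from Step 1. ∎

### 3.3 Solution II: gray and anti-dark humps

Let $\bar\sigma_1=\bar\sigma_2=1$ and $b_0>0$, so that $a_4\gamma\neq0$. Write $\sigma=1/a$, and take
$$
\rho_1=\rho_2=\rho,\qquad \omega_1=\omega,\qquad \omega_2=\omega+\varepsilon .
$$

#### 3.3.1 A pulse of constant total intensity

At $\varepsilon=0$ we impose $A_j=0$ and $c_j=C\rho^2$, where $0<4C^2<b_0$. Put $v=\rho\hat v$ and $\omega=\rho\hat\omega$. As $\rho\to0$, these two conditions become
$$
a_4\hat v=b_0,\qquad \hat\omega=\hat v-\tfrac12\gamma+C .
$$
By the implicit function theorem they can be met for all small $\rho$. Then $\lambda^2:=\Lambda_j=\rho^2(b-4C^2)>0$, and
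$$
u_2=-u_1=X_0(\xi)=\frac{\lambda}{\sqrt b}\operatorname{sech}\lambda\xi\tag{16}
$$
is an exact solution with $s=0$ and $X_0<\rho$.

As $\rho\to0$, Eq. (3) gives
$$
\frac{\phi'}{\rho}\to \frac C{\hat\mu}+\hat v-\frac{\gamma\hat\mu}2,\qquad \hat\mu=\frac\mu\rho .
$$
The centers of the two components are at $\hat\mu=1\mp\sqrt{1-4C^2/b_0}$. We choose $C$ as follows.

- If $\hat v\ne\gamma/2$, take $C$ small with sign opposite to $\hat v-\gamma/2$. At the gray center, $C/\hat\mu\sim b_0/(2C)$ dominates, so the gray component is reversing.
- If $\hat v=\gamma/2$, take $C$ small with the sign of $\gamma$. The limit equals $C$ at infinity and is near $-\gamma/2$ at the anti-dark center, so the anti-dark component is reversing.

With $C$ fixed, (6) gives $\ell:=\partial\Lambda_2/\partial\omega_2=-8C\rho+O(\rho^3)$. We fix $\rho$ so small that the reversing property holds, $\ell\ne0$, and
$$
\nu^2:=4\sigma\rho-\lambda^2\ge(30\lambda)^2 .
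$$

#### 3.3.2 Verification of the hypotheses

Introduce $x$ and $y$ by
$$
f_1=F\cos(\tfrac\pi4+x),\qquad f_2=F\sin(\tfrac\pi4+x),\qquad F^2=2\rho+\varepsilon y .
$$
Then $s=\sigma\varepsilon y$ and $u_{1,2}=\frac12\varepsilon y\mp\frac12F^2\sin2x$. The energy and the angular equation are
$$
H/\sigma=F'^2+F^2x'^2+V+\tfrac12\sigma\varepsilon^2y^2,\qquad (F^2x')'=-\tfrac12V_x,\qquad V=-\sum_j\frac{P_j(u_j)}{4\mu_j}.
$$
The function $V$ is analytic in $(x,\varepsilon y,\varepsilon)$ and vanishes to second order in $(x,\varepsilon y)$. It is even in $x$ when its third argument is zero. With $X=\rho\sin2x$, it follows that
$$
V=-2\rho Q(x)-\frac{\lambda^2\varepsilon^2y^2}{8\rho}+O(\varepsilon x^2+\varepsilon^3),\qquad Q=\frac{X^2(\lambda^2-bX^2)}{4(\rho^2-X^2)},
$$
and $V_x=-2\rho Q'+O(\varepsilon|x|+\varepsilon^2)$. This gives the first equation of (12) and assumption (A). The condition $H=0$ gives (D), with $J=(y'^2+\nu^2y^2)/(16\rho^2)$.

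Dividing (9) by $\sigma\varepsilon$ gives the second equation of (12), with
$$
Y=-(\nu^2+6bX^2)\,y+\ell X-\tilde\ell X^2,\qquad \tilde\ell=\tfrac32\,\partial A_2/\partial\omega_2 .
$$
The resulting system is analytic at $\varepsilon=0$. For $\varepsilon\neq0$ it has the same linearization as (4), and it is satisfied by the solutions of (4) with $H=0$. So the two systems have the same unstable curve. Assumption (B) holds in the Euclidean coordinates $(y,y'/\nu)$.

The equation in (C) is
$$
y''+(\nu^2+6\lambda^2\operatorname{sech}^2\lambda\xi)\,y=\ell X_0-\tilde\ell X_0^2 .
$$
With $\chi=\nu/\lambda$, its homogeneous part has the Pöschl–Teller solution
$$
\psi=(2-\chi^2-3\operatorname{sech}^2\lambda\xi-3i\chi\tanh\lambda\xi)\,e^{i\nu\xi}.
$$
The amplitudes of $\psi$ at $\pm\infty$ have equal modulus. Hence $\Sigma$ is a rotation followed by a translation.

If $\Sigma\mathsf O=\mathsf O$, some solution would decay at both ends, and the forcing would be orthogonal to $\psi$. The term $X_0^2$ is a bound state of the homogeneous operator, so it is orthogonal to $\psi$.

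For the term $X_0$, let $\mathcal F=\pi\operatorname{sech}(\pi\chi/2)$. The Fourier transforms at $\chi$ of $\operatorname{sech}$, $\operatorname{sech}\cdot\tanh$ and $\operatorname{sech}^3$ are $\mathcal F$, $i\chi\mathcal F$ and $\frac12(1+\chi^2)\mathcal F$. Therefore
$$
\int(\ell X_0-\tilde\ell X_0^2)\,\psi\,d\xi=\frac{\pi\ell\,(1+\chi^2)}{2\sqrt b\,\cosh(\pi\chi/2)}\ne0 .
$$
So $d>0$, and (C) holds.

The Lemma and the counting rule now give part II. The amplitudes are not proportional, because $\rho_1=\rho_2$ while $u_1$ and $u_2$ have opposite signs in each hump. ∎

### 3.4 Solution III: gray humps bound by a weak second component

Let $\bar\sigma_1=\bar\sigma_2=\bar\sigma$, with either $\bar\sigma=-1$, or $\bar\sigma=1$ and $b_0\le0$. Write $\sigma=\bar\sigma/a$, and take $\rho_1=\rho$ and $\rho_2=\varepsilon^2$. At $\varepsilon=0$ the first component obeys the scalar equation with $s=\sigma u_1$.

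#### 3.4.1 A shallow reversing pulse

At $\omega_1=0$ we have $p:=p_1=-vm$, with $m^2=1+4\kappa\bar\sigma\rho$. Equation (6) gives
$$
-a^2\lambda^2=(p+a_4\rho)(p+\gamma\rho)+2a\bar\sigma\rho=(1+\theta)p^2+(a_4+\gamma)\rho p+a_4\gamma\rho^2+\bar\sigma\rho,\tag{17}
$$
where $\theta=2\kappa\bar\sigma\rho/m^2$. We need a simple root of this quadratic in $p$ at which $c:=c_1\ne0$ and $A<0$. At any root, (10) with $\mu=0$ gives
$$
A\rho=b\rho^2-4c^2/\rho^2 .
$$

If $\bar\sigma=-1$, take $\rho$ small. The roots are $p\sim\pm\sqrt\rho$, and $4c^2/\rho^2\sim4\rho$. So either root will do.

If $\bar\sigma=1$, then $0\le\theta<\frac12$, and the discriminant is
$$
\rho^2\left[(a_4+\gamma)^2-4(1+\theta)a_4\gamma\right]-4(1+\theta)\rho .
$$
The bracket lies between its values at $\theta=0$ and $\theta=\frac12$, which are $(a_4-\gamma)^2$ and $a_4^2-3b_0$. Both are positive, because $b_0\le0$ and $(a_4,\gamma)\ne(0,0)$. For large $\rho$ there are thus two simple roots. At least one of them has $c\ne0$, and then $A<0$ because $b\le0$.

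Fix $\rho$ and such a root. Let $A_*$ and $B_*$ be the values there of $A$ and of
$$
B=\frac c{\rho^2}+\frac\gamma{4a}=\frac{p+\gamma\rho}{2a\rho}.
$$
The first form of (17) shows that $B_*\ne0$.

Since the root is simple, $(\lambda^2,\omega_1)$ can replace $(v,\omega_1)$ as local parameters. Take $\lambda>0$ small and $\omega_1=B_*\lambda^2/(2A_*)$. By (11), $u_0(0)=\lambda^2/A_*+O(\lambda^4)$. By (3), at the center of the pulse,
$$
\phi_1'=\omega_1-B_*u_0(0)+O(\lambda^4)=-\omega_1+O(\lambda^4).
$$
So the pulse is reversing.

#### 3.4.2 The pulse reflects

At $\varepsilon=0$, put
$$
\Omega=\frac{|p_2|}{2a},\qquad p_2=\omega_2-v\sqrt{m^2-2\kappa\omega_2^2}.
$$
Since $\partial p_2/\partial\omega_2=1$ at $\omega_2=0$, there is an interval of $\omega_2$ on which $\Omega$ is nonconstant and bounded away from zero, uniformly for small $\lambda$. Fix $\lambda$ so small that $2\Omega\ge30\lambda$ on this interval.

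We claim that $\omega_2$ can be chosen in this interval so that
$$
-\psi''+U\psi=\Omega^2\psi,\qquad U=-\sigma u_0,\tag{18}
$$
has a nonzero reflection coefficient.

The potential decays exponentially, so the reflection coefficient is analytic in $\Omega>0$. If the claim failed, it would vanish identically. We use the following classical result [17]: a real reflectionless potential with $\int(1+\xi^2)|U|\,d\xi<\infty$ equals $-2(\log D)''$, where $D$ is a finite sum of exponentials. Every complex pole of such a potential has principal part $2n/(\xi-\xi_0)^2$, with $n$ a positive integer.

If $b\ne0$, the function (11) has simple poles, because $A/\sqrt{A^2+4b\lambda^2}\neq\pm1$. This is a contradiction.

If $b=0$, then $u_0=(\lambda^2/A)\operatorname{sech}^2(\lambda\xi/2)$, and its poles give
$$
n=\frac{2\sigma}{A}=\frac{\sigma}{\sigma-\delta_1}.
$$
For $\bar\sigma=1$ this number is negative. For $\bar\sigma=-1$, note that $b=0$ forces $a_4\ne0$. At the root of (17), $\delta_1=-a_4p/(2a^2)$ is then nonzero and $O(\sqrt\rho)$. So, for $\rho$ and then $\lambda$ small enough, $n$ is close to $1$ but different from $1$. In both cases $n$ is not a positive integer, and the claim follows.

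#### 3.4.3 Verification of the hypotheses

Keep $\rho,\omega_1,\omega_2,v$ fixed, and put $f_1=\sqrt\rho-x$ and $f_2=\varepsilon y$. All coefficients are analytic in $\varepsilon^2$, and $c_2^2/\rho_2^2=\Omega^2+O(\varepsilon^2)$. Then (4) takes the form (12), with $y_e=1$ and
$$
Q=\frac{u_1^2(\lambda^2-Au_1-bu_1^2)}{4\mu_1},\qquad Y=-(\Omega^2+\sigma u_1)\,y+\frac{\Omega^2}{y^3}.
$$
So (A) holds. The condition $H=0$ gives (D), with $J=y'^2+\Omega^2(y-1/y)^2$.

Map the half-plane $y>0$ onto the hyperbolic upper half-plane by
$$
\zeta=\frac{y'}{\Omega y}+\frac i{y^2}.
$$
The equation $y''=Y$ becomes the real Riccati equation
$$
\zeta'=-\Omega(1+\zeta^2)-\sigma u_1/\Omega ,
$$
whose flow consists of isometries. For $u_1=0$, this flow is the rotation about $\zeta=i$ with $\nu=2\Omega$. The map $y'\to-y'$ is the reflection $\zeta\to-\bar\zeta$. Also $\cosh r=(1+|\zeta|^2)/(2\operatorname{Im}\zeta)$, which gives $J=4\Omega^2\sinh^2(r/2)$. This verifies (B) and the condition on $J$.

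Since $u_0$ is integrable, the limits $w^\pm$ exist and depend isometrically on the data at $\xi=0$. The Riccati equation is solved by $\zeta=\psi'/(\Omega\psi)$, with $\psi$ a solution of (18), and $\zeta=i$ corresponds to $\psi=e^{i\Omega\xi}$. Hence $\Sigma\mathsf O=\mathsf O$ exactly when there is no reflection. Section 3.4.2 therefore gives $d>0$, and (C) holds.

The Lemma and the counting rule give part III. Between the humps, $f_1$ is nearly constant while $f_2/\varepsilon$ oscillates with an amplitude bounded away from zero. So the amplitudes are not proportional. This completes the proof of Theorem 1. ∎

### 3.5 Pure Kerr nonlinearity

We now prove Theorem 2. Here $\sigma_1=\sigma_2=\sigma$, $b=A_j=0$ and $\Lambda_j=-4c_j^2/\rho_j^2\le0$. The matrix $M$ is similar to the symmetric matrix
$$
\operatorname{diag}(\Lambda_1,\Lambda_2)-2\sigma\left(\sqrt{\rho_i\rho_j}\right)_{i,j}.
$$
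A nonconstant solution can approach the background exponentially only if $M$ has a positive eigenvalue. For $\sigma>0$ there is none. For $\sigma<0$ there is at most one, say $\Lambda$. In that case exactly two orbits leave the background exponentially.

The eigenvector is $\alpha_j=2\rho_j/(\Lambda_j-\Lambda)$, with $\sigma(\alpha_1+\alpha_2)=1$. Substitution shows that
$$
u_j=\alpha_js,\qquad E_j=-\tfrac12\alpha_js^2,\qquad s'^2=\Lambda s^2-2s^3
$$
solves (7), and hence (4). The two orbits are therefore
$$
s=\tfrac12\Lambda\operatorname{sech}^2\!\left(\tfrac12\sqrt\Lambda\,\xi\right)\qquad\text{and}\qquad s=-\tfrac12\Lambda\operatorname{csch}^2\!\left(\tfrac12\sqrt\Lambda\,\xi\right).
$$
The second blows up. The first is a dark-dark soliton (compare [2]) with one hump in each component. ∎

## 4. Conclusion

The coupled Helmholtz system has chirped solitary waves with any number $N\ge2$ of humps whenever at least one non-Kerr coefficient is nonzero. This holds for every nonparaxial parameter, including the paraxial value $\kappa=0$, and for all signs of the Kerr terms. It answers the multi-hump question of [5] and dispenses with both the proportionality of the components and the relation between $a_4$ and $a_5$. For equal Kerr signs, the hypothesis $(a_4,a_5)\ne(0,0)$ cannot be dropped.

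The chirp changes sign exactly $2N$ times, even on the line $3a_4+2a_5=0$. On that line the two intensity dependent terms of (3) cannot compete, and for this reason [5] reports no reversal there. The sign change found here comes instead from the competition between the constant term and the term inversely proportional to the intensity.

These are existence results, and the multi-hump profiles are given asymptotically, not in closed form. For equal Kerr signs the waves are obtained at selected values of one background parameter, as is usual for embedded solitons [13]. We make no claim about stability. For $\kappa>0$, Eq. (1) is elliptic, so a stability theory must first specify how backward and evanescent waves are treated. That question, and the continuation of Solution III to components of comparable strength, are natural next steps.

**Data availability.** This work is analytical and uses no data.

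## References

[1] S. V. Manakov, Sov. Phys. JETP **38**, 248 (1974).

[2] J. M. Christian, G. S. McDonald and P. Chamorro-Posada, Phys. Rev. E **74**, 066612 (2006).

[3] K. Tamilselvan, T. Kanna and A. Khare, Commun. Nonlinear Sci. Numer. Simul. **39**, 134 (2016).

[4] V. M. Vyas, P. Patel, P. K. Panigrahi, C. N. Kumar and W. Greiner, Phys. Rev. A **78**, 021803(R) (2008).

[5] N. Saha, B. Roy and A. Khare, Chaos **31**, 113104 (2021); arXiv:2110.03350.

[6] N. Saha, B. Roy and A. Khare, EPL **137**, 50001 (2022); arXiv:2202.12620.

[7] N. Saha, N. K. Das, A. Das and A. Ray, arXiv:2608.12856 (2026).

[8] J.-P. Yang and Y.-H. Qin, arXiv:2607.13773 (2026).

[9] R. L. Devaney, J. Differential Equations **21**, 431 (1976).

[10] J. Härterich, Physica D **112**, 187 (1998).

[11] A. R. Champneys and J. F. Toland, Nonlinearity **6**, 665 (1993).

[12] A. Mielke, P. Holmes and O. O'Reilly, J. Dynam. Differential Equations **4**, 95 (1992).

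[13] A. R. Champneys, B. A. Malomed, J. Yang and D. J. Kaup, Physica D **152–153**, 340 (2001).

[14] C. Qu, L. P. Pitaevskii and S. Stringari, Phys. Rev. Lett. **116**, 160402 (2016).

[15] A. V. Yulin, R. Driben, B. A. Malomed and D. V. Skryabin, arXiv:1305.5909 (2013); T. Voytova, I. Oreshnikov, A. V. Yulin and R. Driben, arXiv:1602.05896 (2016).

[16] J. Moser, Commun. Pure Appl. Math. **11**, 257 (1958).

[17] I. Kay and H. E. Moses, J. Appl. Phys. **27**, 1503 (1956); P. Deift and E. Trubowitz, Commun. Pure Appl. Math. **32**, 121 (1979).
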